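\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\mathrm d}
\newcommand{\Fr}{\mathrm{Fr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

\title[The Froude number of a solitary wave is less than 1.3]{The Froude number of an irrotational solitary water wave is less than 1.3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How fast can a two-dimensional, irrotational solitary gravity wave travel? Numerical computations put the largest Froude number at $\Fr\approx1.294$, whereas the best rigorous bound in the literature is $\Fr<1.3451$, due to Lokharu and Weber. We prove that every solitary wave satisfies $\Fr<1.3$, which is within half a percent of the numerical value. The proof rests on a version of the flow force identity with a holomorphic weight, whose surface term can be maximized over all monotone profiles at once. It also uses a new bound for the velocity below the crest. As applications, the amplitude is less than $0.845$ times the depth, and the fluid on the bed beneath the crest moves at less than $42.25\%$ of the wave speed.
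\end{abstract}

\maketitle

\section{Introduction}

A solitary wave is a localized disturbance of a layer of water that travels with constant speed $\bar c>0$ and without change of form. We consider two-dimensional, irrotational waves under gravity $\bar g$ on water of undisturbed depth $\bar d$; bars indicate dimensional quantities. Seen from the moving frame, the flow is steady, and its stream function $\bar\psi$ and surface profile $\bar\eta$ solve
\begin{subequations}\label{eq:problem}
\begin{align}
\Delta\bar\psi&=0&&\text{in }0<\bar y<\bar\eta(\bar x),\\
\tfrac12|\nabla\bar\psi|^2+\bar g\bar y&=\tfrac12\bar c^2+\bar g\bar d&&\text{on }\bar y=\bar\eta(\bar x),\\
\bar\psi&=\bar c\bar d&&\text{on }\bar y=\bar\eta(\bar x),\\
\bar\psi&=0&&\text{on }\bar y=0,
\end{align}
\end{subequations}
where $\bar\eta\not\equiv\bar d$, and where $\bar\eta\to\bar d$ and $\nabla\bar\psi\to(0,\bar c)$ uniformly as $\bar x\to\pm\infty$. Up to scaling, the only parameter is the Froude number
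\[
\Fr=\frac{\bar c}{\sqrt{\bar g\bar d}},
\]
and it is an old problem to determine its range.

The lower end of the range is understood. One has $\Fr>1$, and small waves show that this is optimal; see \cite{Starr,AT,McLeod,KLW}. At the upper end, Starr \cite{Starr} obtained
\begin{equation}\label{eq:starr}
\Fr^2<\frac{\max\bar\eta}{\bar d},\qquad\text{and hence}\qquad\Fr<\sqrt2;
\end{equation}
see also Keady and Pritchard \cite{KP}. This was first improved by Lokharu and Weber \cite{LW}, who proved $\Fr<1.3451$. The computations of Longuet-Higgins and Fenton \cite{LHF}, which follow the branch of waves issuing from still water, give a maximum of about $1.294$. Our main result closes most of the gap between these two numbers.

\begin{theorem}\label{thm:main}
Every solitary wave satisfies $\Fr<1.3$.
\end{theorem}

A few remarks are in order.
\begin{itemize}
\item The class of waves is the same as in \cite{LW}. It includes extreme waves, and no connection to a bifurcation branch is assumed.
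\item We do not obtain the optimal constant. The distance to its expected value is reduced from $0.051$ to $0.006$.
\item The numerical input consists of finitely many values of elementary functions, most of them listed in Tables \ref{tab:one} and \ref{tab:two}. Integrals are bounded from one side by convexity, so no quadrature error has to be estimated.
\end{itemize}

The arguments of \cite{KP,LW} compare the flow force below the crest with its value at infinity. The Cauchy--Schwarz inequality enters this comparison, and it is wasteful because the velocity is far from constant below a steep crest. In \cite{LW} part of the loss is recovered by a pointwise estimate. We instead insert a holomorphic weight into the flow force identity (Lemma \ref{lem:identity}), chosen so that little is lost in the first place. The price is an integral over the unknown surface. In Section \ref{sec:surface} we bound it by maximizing the integrand separately at each height, and we show that this maximum is a convex function of the height. For waves very close to stagnation we also need a pointwise estimate in the spirit of \cite{LW}, which is derived in Section \ref{sec:crest} from the slope bound of Amick \cite{Amick}.

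Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Its consequences for the amplitude and for the velocity on the bed are given in Section \ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

We choose units in which gravity equals $1$ and drop the bars. The mass flux and the Bernoulli constant are $M=cd$ and $r=d+c^2/2$, so that
\begin{equation}\label{eq:d}
d=\frac{2r}{2+\Fr^2},\qquad M=d\sqrt{2(r-d)}.
\end{equation}
The scaling $(x,y,\psi)\mapsto(\lambda x,\lambda y,\lambda^{3/2}\psi)$ is still available. It preserves $\Fr$ and allows us to give $r$ any positive value.

As in \cite{LW}, the velocity is continuous up to the boundary and $\psi_y>0$, except that the crest may be a stagnation point; in that case the wave is called extreme. By \cite{CS,KLW} we may assume that $\eta$ is even and strictly decreasing for $x>0$. By elliptic regularity the solution is smooth away from a stagnation point, with bounded derivatives for large $|x|$. We write
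\[
\hat\eta=\eta(0),\qquad h=r-y,\qquad \hat h=r-\hat\eta\ge0,\qquad q(y)=\psi_y(0,y).
\]
Thus $q$ is the relative speed on the crest line. Let $\Omega=\{x>0,\ 0<y<\eta(x)\}$, and let $x=\xi(y)$, $d<y\le\hat\eta$, describe its upper boundary. The function
\[
W=\psi_y+i\psi_x
\]
is holomorphic in $z=x+iy$, is real on the bed and on the crest line, and satisfies $|W|^2=2h$ on the surface.

We shall use Amick's theorem \cite{Amick} in the same form as \cite{LW}: the profile of a solitary wave satisfies
\begin{equation}\label{eq:amick}
|\eta'(x)|\le\tan\theta_*\quad\text{for }x\ne0,\qquad\theta_*=31.15^\circ.
\end{equation}

Our basic tool is the classical momentum balance, tested against a conformal vector field.

\begin{lemma}\label{lem:identity}
Let $f$ be holomorphic on the half-strip $x\ge0$, $0\le y\le r$, real for $y=0$, and exponentially decaying as $x\to\infty$. Put
\[
V(x,y)=\int_0^y\Re f(x+it)\,\dd t,\qquad X(y)=1+V_y(0,y),\qquad \Lambda=V-2hV_y.
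\]
Then
\begin{equation}\label{eq:identity}
\int_0^{\hat\eta}Xq^2\,\dd y=(r-d)(3d-r)+\hat h^2+2\hat hV(0,\hat\eta)+2\int_d^{\hat\eta}\Lambda(\xi(y),y)\,\dd y.
\end{equation}
\end{lemma}

\begin{proof}
We take the imaginary part of Cauchy's theorem for $(1+f)W^2$ on $\Omega\cap\{x<R\}$ and let $R\to\infty$. The bed contributes nothing, the right side contributes $c^2d=2d(r-d)$, and the crest line contributes $-\int Xq^2\,\dd y$.

Along the surface $W\,\dd z$ is real, so $W^2\,\dd z=|W|^2(\dd x-i\,\dd y)$. Since $V_x=\Im f$ and $V_y=\Re f$, we have there
\begin{align*}
\Im\bigl((1+f)W^2\,\dd z\bigr)&=2h\bigl(V_x\,\dd x-V_y\,\dd y-\dd y\bigr)\\
&=\dd(2hV+h^2)+2\Lambda\,\dd y.
\end{align*}
Integrating from infinity to the crest gives
\[
2\hat hV(0,\hat\eta)+\hat h^2-(r-d)^2+2\int_d^{\hat\eta}\Lambda(\xi(y),y)\,\dd y,
\]
and \eqref{eq:identity} follows.
\end{proof}

For $f=0$, this is the conservation of the flow force of Benjamin and Lighthill \cite{BL}. Combining it with $M^2<\hat\eta\int q^2\,\dd y$ yields \eqref{eq:starr}; see \cite[Section 2]{LW}. For a positive weight $X$ and a constant $\ell$, the corresponding step is
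\begin{equation}\label{eq:square}
\int_0^{\hat\eta}Xq^2\,\dd y=2\ell M-\ell^2\int_0^{\hat\eta}\frac{\dd y}X+\int_0^{\hat\eta}X\Bigl(q-\frac\ell X\Bigr)^2\dd y.
\end{equation}
We therefore want $\ell/X$ to resemble the velocity profile of a steep wave, and we want the maximum of $\Lambda(\cdot,y)$ to lie near the surface of such a wave. These two aims guided the choice of weights in Section \ref{sec:surface}, but they play no role in the proofs.

\section{Estimates below the crest}\label{sec:crest}

For extreme waves, \cite[Corollary 3]{LW} gives $q^2\le\frac65h$, while the Stokes corner flow has $q^2=h$. We need a constant closer to $1$. The idea of feeding \eqref{eq:amick} into a maximum principle is taken from \cite{LW}. Our harmonic function is a different one, based on the comparison of $\sin\theta$ with $\sin3\theta$ familiar from Davies' approximation \cite{Davies}.

\begin{lemma}\label{lem:crest}
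Every solitary wave satisfies
\[
q^2\le2\hat h+1.04\,(h-\hat h)\qquad\text{for }0\le y\le\hat\eta.
\]
\end{lemma}

\begin{proof}
Suppose first that $\hat h>0$. Let $w=\varphi+i\psi$ be the complex potential, with $w'=W$ and $\varphi=0$ on the crest line, and consider
\[
E=\frac{W'}{W^2\sinh(\pi w/2M)}-\frac{0.52}{W^3}.
\]
After reflection in the bed, $W$ is even in $z$, so the singularity of $E$ at $z=0$ is removable. Thus $E$ is holomorphic in $\Omega$ and continuous up to the boundary. It is real on the bed and on the crest line, and it tends to $-0.52/c^3$ at infinity.

On the surface, $W=|W|e^{i\theta}$ with $0\le\theta\le\theta_*$, and $\sinh(\pi w/2M)=i\cosh(\pi\varphi/2M)$. Differentiating the Bernoulli condition gives $\Re(W'/W^2)=\partial_\varphi\log|W|=\sin\theta/|W|^3$. Hence
\[
|W|^3\Im E=0.52\sin3\theta-\frac{\sin\theta}{\cosh(\pi\varphi/2M)}\ge\bigl(0.52(3-4\sin^2\theta_*)-1\bigr)\sin\theta\ge0.
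\]
By the maximum principle, $\Im E\ge0$ in $\Omega$. The Cauchy--Riemann equations then show that $E$ is nondecreasing in $x$ along the bed and nonincreasing in $y$ along the crest line. Consequently,
\[
-\frac{q'}{q^2\sin(\pi\psi/2M)}-\frac{0.52}{q^3}=E(iy)\le E(0)\le-\frac{0.52}{c^3}<0.
\]
This gives $-(q^2)'\le1.04$, and we integrate from the crest, where $q^2=2\hat h$.

Now let $\hat h=0$. Put $\zeta=r+iz=h+ix$ and consider $W^2/\zeta$ in the whole fluid domain. On the surface, $h\le|x|\tan\theta_*$, so $|W^2/\zeta|\le2\sin\theta_*<1.04$. Reflection in the bed and the maximum principle give $|W|\le c$. Since $c^2<r$ by \eqref{eq:starr}, we get $|W^2/\zeta|<1$ on the bed. For $\epsilon>0$, the function $\exp(-\epsilon\zeta^{-1/2})W^2/\zeta$ obeys the same boundary bounds and tends to zero at the crest and at infinity. Its modulus is therefore at most $1.04$. Letting $\epsilon\to0$ gives $q^2\le1.04h$.
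\end{proof}

\section{Estimates along the surface}\label{sec:surface}

From now on we take
\[
f=-A\tau^{5/2},\qquad\tau=\frac1{1+e^{z+x_0}},
\]
with the principal branch and with one of the two sets of parameters
\begin{align}
r&=2.7,&x_0&=0.1,&A&=0.435,\tag{I}\label{par:one}\\
r&=2.78,&x_0&=0,&A&=0.3.\tag{II}\label{par:two}
\end{align}
This section concerns only these explicit functions. Its object is
\[
N(y)=\sup_{x\ge0}\Lambda(x,y),\qquad r/2\le y\le r,
\]
which bounds the last integrand in \eqref{eq:identity} for every profile. As $\Lambda\to0$ uniformly for $x\to\infty$, the function $N$ is continuous and nonnegative.

For $x\ge0$ and $0<y\le r$ we introduce the angles
\[
\chi=\arg(1+e^{z+x_0}),\qquad\omega=y-\chi,\qquad\beta=\tfrac52\chi-\pi,\qquad\mu=\beta-\omega.
\]
We have
\begin{equation}\label{eq:delta}
\delta\coloneqq\chi-\omega=2\arctan\Bigl(\tanh\frac{x+x_0}2\tan\frac y2\Bigr)\in[0,y),\qquad\mu=\tfrac34y+\tfrac74\delta-\pi.
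\end{equation}
In particular, $0<\omega\le y/2<\pi/2$ and $-\pi<\mu<3\pi/2$, and $\mu$ increases with both $x$ and $y$. Moreover,
\[
\tau=be^{-i\chi},\qquad1-\tau=ae^{i\omega},\qquad b=\frac{\sin\omega}{\sin y},\qquad a=\frac{\sin\chi}{\sin y}=e^{x+x_0}b.
\]
Since $\tau'=-\tau(1-\tau)$, a primitive of $f$ is $A(2\artanh\tau^{1/2}-2\tau^{1/2}-\frac23\tau^{3/2})$. Its imaginary part is $V$. With $s=2\sqrt b\sin(\chi/2)$ and $\arccot$ taking values in $(0,\pi)$, this gives
\begin{equation}\label{eq:V}
V=A\Bigl(s(1+b)-\frac{s^3}3-\arccot\frac{1-b}s\Bigr),\qquad V_y=-Ab^{5/2}\cos\frac{5\chi}2.
\end{equation}
We also have $|f'|=\frac52a|f|$ and
\[
f=|f|e^{-i\beta},\qquad f'=-|f'|e^{-i\mu},\qquad f''=|f'|e^{-i\mu}\bigl(\tfrac52ae^{i\omega}-be^{-i\chi}\bigr).
\]
Setting $\kappa=5ha$ and $\varepsilon=2b/(5a)\le\frac25$, we obtain
\begin{subequations}\label{eq:der}
\begin{align}
\Lambda_x&=\Im f-2h\Re f'=|f|(\kappa\cos\mu-\sin\beta),\label{eq:Lx}\\
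\Lambda_{xx}&=\Im f'-2h\Re f''=|f'|\bigl(\sin\mu-\kappa\cos(\mu-\omega)+\kappa\varepsilon\cos(\mu+\chi)\bigr),\label{eq:Lxx}\\
\Lambda_{xy}&=3\Re f'+2h\Im f''\notag\\
&=|f'|\bigl(-3\cos\mu-\kappa\sin(\mu-\omega)+\kappa\varepsilon\sin(\mu+\chi)\bigr),\\
\Delta\Lambda&=4V_{yy}=-4|f'|\sin\mu.
\end{align}
\end{subequations}

\begin{lemma}\label{lem:weight}
For both sets of parameters the following holds.
\begin{enumerate}
\item[(a)] On $x=0$ we have $-\pi<\mu<-0.3$. The function $X$ is positive and increasing on $[0,r]$, and $\Lambda(0,y)<0$ for $r/2\le y\le2\pi/3$.
\item[(b)] For $r/2\le y\le r$, there is at most one $x_*>0$ at which
\begin{equation}\label{eq:crit}
\sin y\,\sin\tfrac52\chi=5h\sin\chi\,\cos(\tfrac72\chi-y)\qquad\text{and}\qquad|\mu|<\pi/2.
\end{equation}
At this point $\Lambda_x=0$ and $\Lambda_{xx}<0$. Furthermore,
\begin{equation}\label{eq:N}
N(y)=\max\{0,\Lambda(0,y),\Lambda(x_*,y)\},
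\end{equation}
where the last entry is omitted if $x_*$ does not exist.
\item[(c)] $N(y)=0$ for $r/2\le y\le1.7$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:delta}, $\mu(0,r)<-0.34$ in case \eqref{par:one} and $\mu(0,r)<-1$ in case \eqref{par:two}. This proves the bound on $\mu$. Thus $X'=-|f'|\sin\mu>0$, and $X(0)>0.93$.

The function $V_y(0,\cdot)$ vanishes where $\chi=\pi/5$, which happens at some $y_1\in(1,2\pi/5]$. As this function is increasing, $V(0,y)<(y-1)V_y(0,y)$ for $y\ge r/2>y_1$. So $\Lambda(0,y)<(3y-1-2r)V_y(0,y)$, which is negative for $y\le2\pi/3$.

(b) The equation in \eqref{eq:crit} says that $\kappa\cos\mu=\sin\beta$, that is, $\Lambda_x=0$. Insert this into \eqref{eq:Lxx} and use $2\sin\beta\cos(\mu-\omega)=\sin2\mu+\sin2\omega$ and $\mu+\chi=\beta+\delta$. At any zero of $\Lambda_x$ we find
\begin{align*}
\Lambda_{xx}\cos\mu&=-\varepsilon|f'|\bigl(\tfrac52\sin\chi\cos\omega-\sin\beta\cos(\beta+\delta)\bigr)\\
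&=-\tfrac12\varepsilon|f'|\bigl(\tfrac52\sin y+\tfrac72\sin\delta-\sin(\tfrac52y+\tfrac72\delta)\bigr).
\end{align*}
The last bracket is positive. Indeed, $\frac52\sin y>0.88$ throughout, and the first two terms add up to more than $1$ if $y\le2.7$ or $\sin\delta\ge0.04$. In the remaining case $\frac52y+\frac72\delta-2\pi\in(0,0.82)$, so the last sine is less than $0.82$.

Hence critical points of $\Lambda(\cdot,y)$ with $|\mu|<\pi/2$ are nondegenerate maxima, and all others are nondegenerate minima. The condition $|\mu|<\pi/2$ defines an interval of values of $x$, and two maxima in it would have a minimum between them. This proves uniqueness and \eqref{eq:N}.

(c) As $x\to\infty$, both $\beta$ and $\mu$ tend to $\frac52y-\pi\in(0,1.11)$, and $\kappa\to5h\ge5$. So $\Lambda_x>0$ for large $x$. If $x_*$ existed, then $|\mu|<\pi/2$ on $(x_*,\infty)$, and (b) would give $\Lambda_x<0$ there. Thus $x_*$ does not exist, and the claim follows from (a) and \eqref{eq:N}.
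\end{proof}

The next lemma allows us to bound the integral of $N$ by finitely many of its values.

\begin{lemma}\label{lem:convex}
The function $N$ is convex and nondecreasing on $[r/2,r]$.
\end{lemma}

\begin{proof}
Monotonicity follows from convexity and Lemma \ref{lem:weight}(c). A continuous function is convex if, at every interior point, it is touched from below by a smooth function with nonnegative second derivative at that point. Where $N(y)=0$, the zero function will do. Otherwise the supremum is attained at some $(x,y)$. It then suffices to find a non-horizontal line through this point, locally contained in $x\ge0$, along which the second derivative of $\Lambda$ at the point is nonnegative.

Suppose first that $x=0$. Then $y>2\pi/3$ by Lemma \ref{lem:weight}(a), so $-\pi/2<\mu<-0.3$. From $\Lambda_x\le0$ and $0<\omega<\pi/2$ we get $\kappa\cos\mu\le\sin(\mu+\omega)\le\cos\mu$, that is, $\kappa\le1$. Also $\cos(\mu-\omega)\ge-|\sin\mu|$. By \eqref{eq:der},
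\[
\frac{\Lambda_{yy}}{|f'|}=-5\sin\mu+\kappa\cos(\mu-\omega)-\kappa\varepsilon\cos(\mu+\chi)\ge4|\sin\mu|-\tfrac25>0.
\]

Suppose next that $x=x_*$. If $\mu\le0$, then $\Lambda_{yy}=\Delta\Lambda-\Lambda_{xx}>0$. If $0<\mu<\pi/2$, we use the direction $(-1,1)$. From \eqref{eq:der}, $\kappa\cos\mu=\sin\beta$ and $\sin\beta\sin(\mu-\omega)=\sin^2\mu-\sin^2\omega$, we get
\[
\frac{\cos\mu}{2|f'|}(\Delta\Lambda-2\Lambda_{xy})=G(\mu)-H,
\]
where
\[
G(\mu)=2+\cos2\mu-\sin2\mu,\qquad H=\sin^2\omega+\varepsilon\sin\beta\sin(\mu+\chi).
\]
Since $\chi=\frac25(\mu+\omega+\pi)$, the inequality $\chi+\omega\le2.78$ gives $\omega\le1.089-\frac27\mu$. We have $0<\beta<\pi$ and $\sin^2\omega\le0.73\,\omega$, as well as $\sin(\mu+\chi)\le\max\{0,\pi-\mu-\chi\}$. Therefore
\begin{align*}
H&\le\max\{0.73\,\omega,\ 0.754-0.56\,\mu+0.57\,\omega\}\\
&\le\max\{0.8-0.2\,\mu,\ 1.38-0.72\,\mu\}.
\end{align*}
For $k=0.2$ and $k=0.72$, the minimum of $G(\mu)+k\mu$ over $[0,\pi/2]$ is attained at $\mu=\frac{3\pi}8-\frac12\arcsin(k/\sqrt8)$. It exceeds $0.817$ and $1.387$, respectively. Hence $G(\mu)>H$.
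\end{proof}

\section{A proof of Theorem \ref{thm:main}}\label{sec:proof}

Assume that a solitary wave has $\Fr\ge1.3$. We first derive an inequality that separates $d$ from $\hat\eta$. We then contradict it, using the parameters \eqref{par:one} if the crest is not too close to stagnation, and the parameters \eqref{par:two} together with Lemma \ref{lem:crest} if it is. The distinction is made by the scale-invariant ratio $\hat h/r$, and in each case we rescale the wave so that $r$ has the prescribed value.

By \eqref{eq:starr} and \eqref{eq:d},
\begin{equation}\label{eq:range}
\frac r2<d\le\frac r{1.845},\qquad\hat\eta>\frac{2\Fr^2}{2+\Fr^2}\,r>0.915\,r.
\end{equation}
Fix $\ell=0.98$ and define
\begin{align*}
L(d)&=2\ell d\sqrt{2(r-d)}-(r-d)(3d-r),\\
T(y)&=\ell^2\int_0^y\frac{\dd t}{X(t)}+h^2+2hV(0,y)+2\int_{r/2}^yN(t)\,\dd t.
\end{align*}
Since $\Lambda\le N$ and $N\ge0$, the identities \eqref{eq:identity} and \eqref{eq:square} imply
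\begin{equation}\label{eq:main}
L(d)\le T(\hat\eta)-\int_0^{\hat\eta}X\Bigl(q-\frac\ell X\Bigr)^2\dd y.
\end{equation}
The derivative $L'(d)=2(2r-3d)\bigl(\ell/\sqrt{2(r-d)}-1\bigr)$ is negative in the range \eqref{eq:range}. Thus
\begin{equation}\label{eq:lower}
L(d)\ge L\Bigl(\frac r{1.845}\Bigr)>\begin{cases}2.42063&\text{if }r=2.7,\\2.49689&\text{if }r=2.78.\end{cases}
\end{equation}

To bound $T$ from above, take nodes $y_j$ and write $X_j=X(y_j)$, $V_j=V(0,y_j)$ and $\Delta_j=y_{j+1}-y_j$. Between consecutive nodes $(X-X_j)(X_{j+1}-X)\ge0$, which means that $1/X\le(X_j+X_{j+1}-X)/(X_jX_{j+1})$. Integrating this, and using Lemma \ref{lem:convex} for nodes in $[r/2,r]$, we get
\begin{align}
\int_{y_j}^{y_{j+1}}\frac{\dd y}X&\le\frac{(X_j+X_{j+1}-1)\Delta_j-(V_{j+1}-V_j)}{X_jX_{j+1}},\label{eq:quadX}\\
\int_{y_j}^{y_{j+1}}N\,\dd y&\le\frac{N(y_j)+N(y_{j+1})}2\,\Delta_j.\label{eq:quadN}
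\end{align}

Tables \ref{tab:one} and \ref{tab:two} list the nodes and the values given by \eqref{eq:V}, \eqref{eq:crit} and \eqref{eq:N}. The column $\chi_*$ contains the value of $\chi$ at $x_*$, and a dash means that $x_*$ does not exist. The entries for $X$, $V$ and $\chi_*$ are accurate to one unit in the last digit. Errors of this size change the sums of \eqref{eq:quadX} by less than $3\cdot10^{-5}$, which is allowed for below. The entries for $N$ and $T$ are upper bounds.

\begin{table}[ht]
\caption{Values for the parameters \eqref{par:one}; here $V=V(0,y)$.}\label{tab:one}
\footnotesize\setlength{\tabcolsep}{3.5pt}
$\begin{array}{lcrcc|lccccc}
y&X&V&\chi_*&N&y&X&V&\chi_*&N&T\\\hline
0&0.9323&0&&&2.36&1.7372&0.19765&1.892&0.04509&\\
0.5&0.9420&-0.03224&&&2.41&1.8492&0.23724&1.890&0.06135&\\
0.8&0.9589&-0.04735&&&2.46&1.9813&0.28291&1.882&0.08201&2.4150\\
1.0&0.9766&-0.05390&&&2.48&2.0407&0.30312&1.876&0.09183&2.4164\\
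1.2&1.0016&-0.05623&&&2.50&2.1042&0.32456&1.868&0.10279&2.4176\\
1.4&1.0370&-0.05258&-&0&2.52&2.1722&0.34732&1.856&0.11516&2.4186\\
1.55&1.0734&-0.04442&-&0&2.54&2.2449&0.37148&1.839&0.12942&2.4192\\
1.7&1.1221&-0.02994&-&0&2.56&2.3227&0.39715&1.815&0.14638&2.4195\\
1.8&1.1640&-0.01571&1.798&0.00001&2.58&2.4057&0.42442&1.779&0.16762&2.4193\\
1.9&1.2162&0.00321&1.820&0.00013&2.60&2.4943&0.45341&1.723&0.19637&2.4189\\
2.0&1.2821&0.02799&1.840&0.00128&2.62&2.5884&0.48423&1.627&0.24003&2.4184\\
2.1&1.3667&0.06024&1.859&0.00512&2.64&2.6880&0.51698&-&0.31443&2.4185\\
2.2&1.4772&0.10218&1.876&0.01382&2.66&2.7929&0.55179&-&0.40836&2.4201\\
2.3&1.6246&0.15690&1.888&0.03017&&&&&&
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Values for the parameters \eqref{par:two}; here $V=V(0,y)$.}\label{tab:two}
\footnotesize
$\begin{array}{lcrcc|lcccc}
y&X&V&\chi_*&N&y&X&V&\chi_*&N\\\hline
0&0.9470&0&&&2.435&1.7495&0.18346&1.925&0.05042\\
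0.5&0.9535&-0.02545&&&2.46&1.8193&0.20305&1.926&0.05815\\
0.8&0.9648&-0.03788&&&2.48&1.8813&0.22005&1.927&0.06496\\
1.0&0.9768&-0.04379&&&2.50&1.9497&0.23835&1.926&0.07238\\
1.2&0.9939&-0.04682&&&2.52&2.0254&0.25808&1.925&0.08046\\
1.4&1.0185&-0.04573&-&0&2.54&2.1093&0.27942&1.922&0.08924\\
1.55&1.0441&-0.04113&-&0&2.56&2.2028&0.30252&1.918&0.09882\\
1.7&1.0789&-0.03205&-&0&2.58&2.3073&0.32760&1.912&0.10930\\
1.8&1.1094&-0.02269&-&0&2.60&2.4246&0.35489&1.903&0.12085\\
1.9&1.1480&-0.00990&1.826&0.00008&2.62&2.5569&0.38468&1.891&0.13378\\
2.0&1.1980&0.00729&1.848&0.00083&2.64&2.7068&0.41729&1.872&0.14862\\
2.08&1.2492&0.02510&1.865&0.00270&2.66&2.8775&0.45309&1.843&0.16645\\
2.12&1.2798&0.03567&1.874&0.00432&2.68&3.0731&0.49255&1.797&0.18962\\
2.16&1.3144&0.04753&1.882&0.00655&2.695&3.2391&0.52487&1.742&0.21371\\
2.20&1.3537&0.06088&1.890&0.00952&2.71&3.4244&0.55982&1.649&0.24959\\
2.24&1.3988&0.07591&1.897&0.01337&2.717&3.5184&0.57712&1.581&0.27372\\
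2.30&1.4797&0.10218&1.908&0.02113&2.724&3.6176&0.59509&1.484&0.30560\\
2.33&1.5275&0.11727&1.913&0.02608&2.731&3.7224&0.61378&1.380&0.34706\\
2.36&1.5813&0.13389&1.917&0.03184&2.738&3.8332&0.63322&-&0.39524\\
2.41&1.6873&0.16551&1.923&0.04350&&&&&
\end{array}$
\end{table}

\medskip\noindent\emph{Case 1: $\hat h\ge0.015\,r$.}
We use \eqref{par:one}. By \eqref{eq:range}, $\hat\eta\in[2.46,2.66]$. Summing \eqref{eq:quadX} and \eqref{eq:quadN} gives the last column of Table \ref{tab:one}, so $T\le2.4201$ at all nodes in this interval.

On the same interval, at $x=0$, we have $1.98<X<2.8$ and $b<1.953$. Hence $0<X'\le|f'|=\frac52e^{0.1}Ab^{7/2}<12.6$. The second derivative of the first three terms of $T$ is therefore
\[
-\ell^2\frac{X'}{X^2}+6-4X+2hX'>-9.
\]
The fourth term is convex, since $N$ is nondecreasing. So $T+\frac92y^2$ is convex, and as the nodes are $0.02$ apart,
\[
T(\hat\eta)\le2.4201+\tfrac98(0.02)^2=2.42055.
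\]
This contradicts \eqref{eq:main} and \eqref{eq:lower}.

\medskip\noindent\emph{Case 2: $\hat h<0.015\,r$.}
We use \eqref{par:two}, so that $\hat h<0.042$ and $\hat\eta>2.738$. Summing \eqref{eq:quadX} and \eqref{eq:quadN} over Table \ref{tab:two} gives
\begin{equation}\label{eq:Ttwo}
\int_0^{2.738}\frac{\dd y}X<2.44205,\qquad\int_{r/2}^{2.738}N\,\dd y<0.04779,\qquad T(2.738)<2.4959.
\end{equation}

It remains to treat the layer $0\le h\le0.042$. On $x=0$ we now have $\chi=\omega=y/2$ and $a=b=1/(2\cos(y/2))$. In the layer, $\kappa=5hb$ increases with $h$, and
\[
\kappa<0.524,\qquad0<\cos\mu<0.492,\qquad\sin\beta>0.277.
\]
Thus $\Lambda_x(0,y)<0$ by \eqref{eq:Lx}. A maximum at $x_*$ would have to be preceded by a minimum with $|\mu|<\pi/2$, which Lemma \ref{lem:weight}(b) excludes. Since $\Lambda(0,2.738)>0$ and $N$ is nondecreasing, \eqref{eq:N} shows that $N(y)=\Lambda(0,y)$ in the layer. It follows that $T'=\ell^2/X-2hX$ there. Keeping only the part of the integral in \eqref{eq:main} that lies in the layer, we obtain
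\begin{equation}\label{eq:D}
L(d)\le T(2.738)+D,\qquad D=\int_{\hat h}^{0.042}\bigl(2\ell q-X(q^2+2h)\bigr)\,\dd h.
\end{equation}
We claim that $D<0.0008$.

The function $X$ is convex, because
\[
X''=-\Re f''=b|f'|\bigl(\tfrac52\cos\tfrac y4-\cos\tfrac{5y}4\bigr)>0.
\]
At $h=0.021$ we have $X>4.206$ and $19.4<X'<19.5$. The tangent at this point shows that
\[
X\ge X_-\coloneqq4.61-19.4h\qquad\text{for }0\le h\le0.042.
\]
We may therefore replace $X$ by $X_-$ in $D$.

Let $\hat h\ge0.02$. The integrand is at most $\ell^2/X_--2hX_-$. This function decreases in $h$, is less than $0.06$ at $h=0.02$, and is negative at $h=0.03$. Hence $D\le0.0006$.

Let $\hat h<0.02$. By Lemma \ref{lem:crest}, $q\le q_+\coloneqq(1.04h+0.96\hat h)^{1/2}$. The function $X_-^2(1.04h+0.0192)$ increases on $[0,0.042]$ and stays below $0.91<\ell^2$. Thus $q_+<\ell/X_-$, and $2\ell q-X_-q^2\le2\ell q_+-X_-q_+^2$. By Taylor's theorem,
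\begin{align*}
\int_{\hat h}^{0.042}2\ell q_+\,\dd h&=\frac{4\ell}{3.12}\Bigl((0.04368+0.96\hat h)^{3/2}-(2\hat h)^{3/2}\Bigr)\\
&\le0.01147+0.3782\,\hat h-3.55\,\hat h^{3/2}+2.1\,\hat h^2,
\end{align*}
while direct integration gives
\[
\int_{\hat h}^{0.042}X_-(q_+^2+2h)\,\dd h\ge0.0109+0.1694\,\hat h-11.5\,\hat h^2.
\]
With $t=\hat h^{1/2}\in[0,0.1415]$, we conclude that
\[
D\le0.00057+t^2(0.209-3.55\,t+13.6\,t^2).
\]
The last term is largest at the smaller root $t\approx0.0543$ of $0.418-10.65\,t+54.4\,t^2$, where it is less than $0.00017$. This proves the claim.

Now \eqref{eq:Ttwo} and \eqref{eq:D} give $L(d)<2.4967$, in contradiction to \eqref{eq:lower}. The proof of Theorem \ref{thm:main} is complete.\qed

\section{Further estimates of the amplitude and the velocity}\label{sec:further}

We close with two consequences, stated in dimensional variables. Let $\bar U=\bar c-\bar\psi_{\bar y}(0,0)$ be the velocity of the fluid on the bed beneath the crest, measured in the frame in which the water is at rest at infinity.

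\begin{corollary}
Every solitary wave satisfies
\[
\frac{\max\bar\eta-\bar d}{\bar d}\le\frac{\Fr^2}2<0.845,\qquad\frac{\bar U}{\bar c}\le\frac{\Fr^2}4<0.4225.
\]
\end{corollary}

\begin{proof}
The first inequality is $\hat\eta\le r$. For the second, the maximum principle gives $\psi_x\ge0$ in $\Omega$, so that $q'=-\psi_{xx}(0,\cdot)\le0$. Lemma \ref{lem:identity} with $f=0$ then yields
\[
q(0)\,cd\ge\int_0^{\hat\eta}q^2\,\dd y\ge(r-d)(3d-r)=c^2d\Bigl(1-\frac{\Fr^2}4\Bigr).
\]
The numerical bounds follow from Theorem \ref{thm:main}.
\end{proof}

The computed amplitude of the extreme solitary wave is about $0.833\,\bar d$ \cite{Williams}. The second estimate improves the bound $\bar U<0.46376\,\bar c$ of \cite[Section 5]{LW}.

\end{document}
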